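\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Uniqueness of balanced metrics]
{The uniqueness problem for balanced metrics on noncompact complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the standard metrics of $\C^n$ and of the ball $\B^n$ are the only ones balanced with respect to the invariant measure if and only if $n=1$.
\end{abstract}
\subjclass[2020]{32A36, 53C55, 53D50, 30H20}
\keywords{balanced metric, weighted Bergman kernel, Berezin quantization}

\maketitle

\section{Balanced weights}

Let $X$ be a complex manifold with a smooth positive measure $\mu$. A continuous real function $\Phi$ on $X$, called a weight, defines the Hilbert space $H$ of holomorphic functions with finite norm
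\[
   \|f\|^2=\int_X |f|^2e^{-\Phi}\,d\mu .
\]
Let $K(z,y)$ be its reproducing kernel. We write $K(y)=K(y,y)$, so that $K(y)$ is the supremum of $|f(y)|^2$ over the unit ball of $H$. If $K(y)>0$ and $\xi$ is a $(1,0)$-vector at $y$, then
\begin{equation}\label{E:extremal}
   (\p\bar\p\log K)(\xi,\bar\xi)=\frac1{K(y)}\sup\left\{|\xi f|^2 : f(y)=0,\ \|f\|\le1\right\}.
\end{equation}
The weight $\Phi$ and the form $i\p\bar\p\Phi$ are called balanced with respect to $\mu$ if
\begin{equation}\label{E:balanced}
   K(z)=Ce^{\Phi(z)}
\end{equation}
for a constant $C>0$. This is the basic condition in Berezin's quantization scheme \cite{Be}. A balanced weight is real analytic and plurisubharmonic. It stays balanced, with the same $C$, if we add the real part of a holomorphic function to it or compose it with an automorphism preserving~$\mu$. The definition extends to Hermitian line bundles. On compact manifolds, existence and uniqueness of balanced metrics for a fixed measure are due to Bourguignon, Li, and Yau \cite{BLY} and to Donaldson \cite{D}.

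Let $m$ be the Lebesgue measure on $\C^n$ divided by $\pi^n$, and put $\rho=1-|z|^2$. The noncompact complex space forms carry the following standard balanced weights:
\begin{align*}
  &X=\C^n, && \mu=m, && \Phi=a|z|^2, && C=a^n;\\
  &X=\B^n, && \mu=\rho^{-n-1}m, && \Phi=-a\log\rho, && C=(a-1)\cdots(a-n).
\end{align*}
Here $a>0$ in the first case and $a>n$ in the second. The uniqueness problem asks whether all balanced weights arise from these by the two operations above.

For rotation invariant weights on $\C$ this is a problem of R\'enyi and Vincze: is $e^t$ the only entire function $F(t)=\sum c_jt^j$ with $c_0=1$, $c_j>0$, and $\int_0^\infty c_jt^jF(t)^{-1}dt=1$ for all $j$? Miles and Williamson \cite{MW} proved that it is. Cuccu and Loi \cite{CL} took up the problem on $\C^n$. They proved uniqueness among the weights $\sum_j\Phi_j(|z_j|^2)$ for which $H$ contains the polynomials. Greco and Loi \cite{GL} studied the related equation $K=Ce^{\lambda\Phi}$ for the Lebesgue measure on the disc. They proved uniqueness for $\lambda=3$ when $e^{-\Phi}$ is an entire function of $|z|^2$. We know of no earlier solution without rotational symmetry.

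Here we solve the problem with no symmetry or growth assumptions. Uniqueness holds on the plane and on the disc (Theorems \ref{T:plane} and \ref{T:disc}). It fails on $\B^n$ and on $\C^n$ for every $n\ge2$ (Theorems \ref{T:ball} and \ref{T:flat}). The equation of Greco and Loi has a unique solution for all $\lambda>1$ and all $n$ (Theorem~\ref{T:height}). Our counterexamples are complete metrics except on $\C^2$, where we do not know whether a complete one exists. The variant of (\ref{E:balanced}) in which $\mu$ is the volume form of the unknown metric, see \cite{E}, is a different equation and is not treated.

\section{Balanced weights on the plane}

In this section we bound the Laplacian of a balanced weight on $\C$ from both sides. We then show that its reciprocal is subharmonic for a recurrent Markov chain. The first step works equally well on the disc, so for the moment let $\Phi$ be a balanced weight on $\C$ or $\B^1$. Set
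\[
   g=\Phi_{z\bar z},\qquad k_y=K(y)^{-1/2}K(\cdot,y),\qquad u(z,y)=|\langle k_y,k_z\rangle|^2 .
\]
The function $u$ is symmetric, $0\le u\le1$, and $u(y,y)=1$. By (\ref{E:balanced}),
\[
   d\beta_y=|k_y|^2e^{-\Phi}d\mu=C\,u(\cdot,y)\,d\mu
\]
is a probability measure, and every $f\in H$ satisfies
\begin{equation}\label{E:point}
   |f|^2e^{-\Phi}\le C\|f\|^2 .
\end{equation}

\begin{lemma}\label{L:division}
There is a constant $M\ge2$, depending only on $C$, such that $\|f/z\|\le M\|f\|$ whenever $f\in H$ and $f(0)=0$. Moreover,
\[
   g(0)\le M^2\quad\mbox{and}\quad 1-u(z,0)\le M^2|z|^2 .
\]
\end{lemma}
\begin{proof}
Let $\|f\|=1$. The number $N=\|f/z\|$ is finite; assume that $N>2$. Applying (\ref{E:point}) both to $f/z$ and to $f$, we get
\[
   |f/z|^2e^{-\Phi}\le C\min(N^2,|z|^{-2}).
\]
We use this bound on the disc $|z|\le1/2$, where $\mu\le2m$, and the bound $|f/z|\le2|f|$ outside of it. The result is
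\[
   N^2\le2C+4C\log N+4,
\]
which bounds $N$ in terms of $C$. Hence $|f(z)|^2\le M^2|z|^2K(z)$. The estimate of $g(0)$ now follows from (\ref{E:extremal}). The last estimate follows because the supremum of $|f(z)|^2$ over all such $f$ is $(1-u(z,0))K(z)$.
\end{proof}

For the rest of the section $X=\C$. After a dilation we have $C=1$. By translation, Lemma \ref{L:division} holds with any point in place of the origin.

\begin{lemma}\label{L:lower}
The function $v=1/g$ is bounded by $V=4(1+\sqrt2M)^2$.
\end{lemma}
\begin{proof}
Fix $y$. The disc $|z-y|\le\sqrt2$ has measure $2$, so it contains a point $x$ with $u(x,y)\le1/2$. The function $h=k_y-\langle k_y,k_x\rangle k_x$ vanishes at~$x$, and
\[
   \|h\|^2=K(y)^{-1/2}h(y)=1-u(x,y).
\]
We move this zero to $y$ by setting
\[
   f=\frac{z-y}{z-x}\,h=h+(x-y)\frac h{z-x}.
\]
Lemma \ref{L:division} gives $\|f\|\le(1+\sqrt2M)\|h\|$, while $f'(y)=h(y)/(y-x)$. By (\ref{E:extremal}),
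\[
   g(y)\ge\frac{1-u(x,y)}{|x-y|^2(1+\sqrt2M)^2}\ge\frac1V .\qedhere
\]
\end{proof}

We will use H\"ormander's estimate \cite{H} in the following form. If the right-hand side below is finite, the equation $U_{\bar z}=F$ has a unique solution in $L^2(e^{-\Phi}m)$ orthogonal to $H$, and
\begin{equation}\label{E:horm}
   \|U\|^2\le\int v\,|F|^2e^{-\Phi}dm .
\end{equation}

\begin{lemma}\label{L:sub}
For every $y\in\C$,
\begin{equation}\label{E:sub}
   v(y)\le\int|z-y|^2\,d\beta_y\le\int v\,d\beta_y\le V .
\end{equation}
\end{lemma}
\begin{proof}
We first check, by a standard argument, that $(z-y)k_y\in H$. Let $P$ be the orthogonal projection onto $H$ and let $\chi=\min((|z-y|-1)_+,N)$. For $f\in H$ put $U=\chi f-P(\chi f)$. By (\ref{E:horm}), $\|U\|^2\le V\|f\|^2$. As $U$ is holomorphic for $|z-y|<1$, we obtain
\[
   |\langle f,P(\chi k_y)\rangle|=K(y)^{-1/2}|U(y)|\le c_y\|f\|
\]
with $c_y$ independent of $N$. Thus both $P(\chi k_y)$ and $\chi k_y-P(\chi k_y)$ remain bounded as $N\to\infty$, and $(z-y)k_y\in H$.

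Substituting this function into (\ref{E:extremal}) gives the first inequality. Next, for all $x$,
\[
   \langle k_x,(\bar z-\bar y)k_y\rangle=\langle(z-y)k_x,k_y\rangle=0 .
\]
So $(\bar z-\bar y)k_y$ is the solution of $U_{\bar z}=k_y$ orthogonal to $H$, and (\ref{E:horm}) gives the second inequality. The third one is Lemma \ref{L:lower}.
\end{proof}

It remains to apply the classical argument showing that a symmetric random walk of bounded variance in the plane is recurrent. Put
\[
   \mathcal E(f)=\iint\bigl(f(z)-f(y)\bigr)^2u(z,y)\,dm(z)\,dm(y).
\]
If $\chi$ is continuous with compact support, the symmetry of $u$ and (\ref{E:sub}) give
\begin{align*}
  0&\ge2\int\chi(y)^2v(y)\Bigl(v(y)-\int v\,d\beta_y\Bigr)dm(y)\\
   &=\mathcal E(\chi v)-\iint v(z)v(y)\bigl(\chi(z)-\chi(y)\bigr)^2u(z,y)\,dm(z)\,dm(y).
\end{align*}
Therefore $\mathcal E(\chi v)\le V^2\mathcal E(\chi)$. Take $\chi=(1-\log_+|z|/\log R)_+$. For $|y|\le|z|$ we have
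\[
   |\chi(z)-\chi(y)|\le\frac{|z-y|}{\max(1,|y|)\log R},
\]
and the left-hand side is zero if $|y|\ge R$. Using (\ref{E:sub}) again, we find that
\[
   \mathcal E(\chi)\le\frac{2V(1+2\log R)}{(\log R)^2}.
\]
As $R\to\infty$, this tends to zero and $\chi\to1$ pointwise. By Fatou's lemma $\mathcal E(v)=0$. Since $u>0$ near the diagonal, $v$ is constant. Thus $\Phi-g|z|^2$ is harmonic, and comparison with the standard weight gives $g=C$. This establishes our first result.

\begin{theorem}\label{T:plane}
A weight on $\C$ is balanced with respect to $m$, with constant $C$, if and only if $\Phi=C|z|^2+\re h$ for an entire function $h$.
\end{theorem}

The theorem of Miles and Williamson is the case $\Phi=\log F(|z|^2)$.

\section{Balanced weights on the disc}

On the disc the Markov chain is not recurrent, and we argue instead by a maximum principle. Let $\Phi$ be balanced with respect to $\mu=\rho^{-2}m$. The function $\rho^2g$ transforms as a scalar under automorphisms of the disc, so Lemma \ref{L:division} gives $\rho^2g\le M^2$ everywhere. Put
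\[
   \sigma=\int|z|^2d\beta_0 .
\]
Substituting $zk_0$ into (\ref{E:extremal}), we get $g(0)\ge1/\sigma$. Also, $u(z,0)\ge3/4$ for $|z|\le1/(2M)$, whence
\[
   1-\sigma=\int\rho\,d\beta_0\ge\frac{3C}{16M^2}.
\]
This bound depends only on $C$, and any point can be moved to the origin. Consequently
\[
   a:=\inf\rho^2g>1 .
\]
Set $b=a-1$ and $\psi=\Phi+a\log\rho$. Then $\psi$ is subharmonic and
\[
   e^{-\Phi}d\mu=\rho^{b-1}e^{-\psi}dm .
\]
We will prove that $C\le b$, and that $C>b$ unless $\psi$ is harmonic. Both facts come from a twisted $\bar\p$-estimate of the kind introduced by Ohsawa and Takegoshi \cite{OT}; see also \cite{B}. We write $s=|z|^2$, and a prime denotes $d/ds$.

\begin{lemma}\label{L:twist}
Let $\psi$ be any smooth subharmonic function on the disc and let $b>0$. Let $w(s)$ be smooth and positive on $[0,1)$, with $w'\le0$. Put
\[
   p=w-\rho w'/b,\qquad q=(bsp/\rho)',
\]
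and assume that $q>0$. Then $U_{\bar z}=F$ has a solution with
\[
   \int\frac{|U|^2}p\,\rho^be^{-\psi}dm\le\int\frac{|F|^2}{q+w\psi_{z\bar z}}\,\rho^be^{-\psi}dm,
\]
provided that the right-hand side is finite.
\end{lemma}
\begin{proof}
Let $\varphi=\psi-b\log\rho$. In this proof all integrals are taken against $e^{-\varphi}m$. For a test function $\gamma$ put $A=-\gamma_z+\varphi_z\gamma$, which is the formal adjoint of $\p/\p\bar z$ applied to $\gamma$. Integration by parts gives
\[
  \int w|A|^2=\int w|\gamma_{\bar z}|^2+\int(w\varphi_{z\bar z}-w_{z\bar z})|\gamma|^2+2\re\int w_{\bar z}A\bar\gamma .
\]
Here $\varphi_{z\bar z}=\psi_{z\bar z}+b\rho^{-2}$ and $w_{z\bar z}=(sw')'$, while
\[
   2|w_{\bar z}A\gamma|\le-w'\Bigl(\frac\rho b|A|^2+\frac{bs}\rho|\gamma|^2\Bigr).
\]
Since $q=bw\rho^{-2}+bsw'/\rho-(sw')'$, it follows that
\[
   \int p|A|^2\ge\int(q+w\psi_{z\bar z})|\gamma|^2 .
\]
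The Hahn--Banach theorem turns this inequality into the assertion.
\end{proof}

First take $w=\rho$ and $F=k_0$, so that $p=a\rho/b$ and $q=a$. The solution $\bar zk_0$ is orthogonal to $H$ and hence has the least norm. The lemma yields
\[
   b\sigma\le\int\frac{a\rho}{a+\rho\psi_{z\bar z}}\,d\beta_0
   =1-\sigma-\int\frac{\rho^2\psi_{z\bar z}}{a+\rho\psi_{z\bar z}}\,d\beta_0 .
\]
Together with $\sigma\ge1/g(0)$, this gives
\begin{equation}\label{E:gain}
   \int\frac{\rho^2\psi_{z\bar z}}{a+\rho\psi_{z\bar z}}\,d\beta_0\le1-\frac a{g(0)} .
\end{equation}
Composing $\Phi$ with suitable automorphisms, we obtain balanced weights $\Phi_j$ with the same $C$ and $a$ such that $g_j(0)\to a$. Write $u_j$ for the corresponding functions $u(\cdot,0)$. Since $\log u_j+\Phi_j$ is subharmonic and $u_j(0)=1$, Jensen's formula shows that
\begin{equation}\label{E:jensen}
   \frac1{2\pi}\int_0^{2\pi}\log u_j(re^{i\theta})\,d\theta\ge-\int_{|z|<r}g_j\log\frac{r^2}{|z|^2}\,dm .
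\end{equation}
As $g_j\le M^2\rho^{-2}$, the nonnegative functions $-\log u_j$ are bounded in $L^1_{loc}$. So on each compact set the measure of $\{u_j<\delta\}$ tends to zero with $\delta$, uniformly in $j$. It then follows from (\ref{E:gain}), applied to $\Phi_j$, that $g_j\to a\rho^{-2}$ in measure on compact sets. By dominated convergence the right-hand side of (\ref{E:jensen}) tends to $a\log(1-r^2)$. Convexity of the exponential and Fatou's lemma now give
\[
   1=C\int u_j\,d\mu\ge C\int\rho^a\,d\mu=\frac Cb .
\]
Thus $C\le b$.

Suppose now that $\psi$ is not harmonic. Choose a nonzero test function $\chi\ge0$ with $\chi(0)=0$ such that $\psi-\chi$ is subharmonic. We apply Lemma~\ref{L:twist} to $\psi-\chi$ with
\[
   w=\rho^{-b}\int_s^1\frac{(1-t)^b}{t+\varepsilon}\,dt,\qquad\varepsilon>0 .
\]
This choice reproduces a case of the optimal extension theorem of B\l ocki \cite{Bl} and of Guan and Zhou \cite{GZ}. We have $w\le\rho/((b+1)(s+\varepsilon))$, so that $w'=bw/\rho-1/(s+\varepsilon)$ is negative, and
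\[
   p=\frac\rho{b(s+\varepsilon)},\qquad q=\frac\varepsilon{(s+\varepsilon)^2}=\frac\p{\p\bar z}\,\frac{\bar z}{s+\varepsilon}.
\]
For $F=qk_0$ the lemma provides a solution $U=\bar zk_0/(s+\varepsilon)+h_\varepsilon$, with $h_\varepsilon$ holomorphic, such that
\[
   b\int\Bigl|\frac{s\,k_0}{s+\varepsilon}+zh_\varepsilon\Bigr|^2e^{\chi-\Phi}d\mu\le\int q\,|k_0|^2\rho^be^{\chi-\psi}dm .
\]
As $\varepsilon\to0$, the right-hand side tends to $|k_0(0)|^2e^{-\psi(0)}=C$. In particular, the functions $zh_\varepsilon$ are bounded in $H$, and a subsequence converges locally uniformly. By Fatou's lemma there is $f\in H$ with $f(0)=k_0(0)$ and
\[
   b\int|f|^2e^{\chi-\Phi}d\mu\le C .
\]
The condition $f(0)=k_0(0)$ forces $\|f\|\ge1$. Since $\chi$ is not identically zero, we get $b<C$, a contradiction. Therefore $\psi$ is harmonic, and comparison with the standard weight gives $b=C$. We state the conclusion.

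\begin{theorem}\label{T:disc}
A weight on the disc is balanced with respect to $\rho^{-2}m$, with constant $C$, if and only if $\Phi=-(C+1)\log\rho+\re h$ for a holomorphic function $h$.
\end{theorem}

\section{Nonstandard balanced weights in higher dimensions}

Let $(L,h)$ be a Hermitian holomorphic line bundle on $(X,\mu)$ whose square integrable holomorphic sections have no common zero. For a bounded Borel function $\phi$, denote by $\|\cdot\|_\phi$ the $L^2$-norm of the metric $he^{-\phi}$. Fix $C>0$ and set
\[
   T\phi(x)=\log\Bigl(\frac1C\sup_{f\ne0}\frac{|f(x)|_h^2}{\|f\|_\phi^2}\Bigr).
\]
The metric $he^{-\phi}$ is balanced with constant $C$ exactly when $T\phi=\phi$. This is the map iterated by Donaldson \cite{D} in the compact case. We find fixed points by the method of sub- and supersolutions.

\begin{lemma}\label{L:iterate}
Let $\phi_-\le\phi_+$ be bounded continuous functions such that $T\phi_-\ge\phi_-$ and $T\phi_+\le\phi_+$. Then $T$ has a fixed point $\phi$ with $\phi_-\le\phi\le\phi_+$. The curvature of $he^{-\phi}$ lies between two positive multiples of the form $i\p\bar\p\log K$, where $K$ is the kernel of $h$.
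\end{lemma}
\begin{proof}
The map $T$ preserves order. Hence the iterates $\phi_j=T^j\phi_-$ increase to a limit $\phi\le\phi_+$. On the Hilbert space of $h$, write $\|f\|^2_{\phi_j}=\langle A_jf,f\rangle$ and $\|f\|^2_\phi=\langle Af,f\rangle$. The operators $A_j$ are uniformly bounded above and below, and $A_j\to A$ strongly. Therefore $A_j^{-1}\to A^{-1}$ strongly. If $e_x$ represents evaluation at $x$ in a unit frame, then
\[
   Ce^{\phi_{j+1}(x)}=\langle A_j^{-1}e_x,e_x\rangle\to\langle A^{-1}e_x,e_x\rangle=Ce^{T\phi(x)} .
\]
So $T\phi=\phi$. The last assertion follows from (\ref{E:extremal}), because the norms $\|\cdot\|_\phi$ and $\|\cdot\|_0$ are equivalent.
\end{proof}

Consider first the ball with a standard weight $\Phi_0=-a\log\rho$, and define $k_y$ and $\beta_y$ for this weight as before. Testing with $f=k_y$, and applying the Cauchy--Schwarz inequality to $\langle f,k_y\rangle$, we obtain
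\begin{equation}\label{E:twosided}
   -\log\int e^{-\phi}d\beta_y\le T\phi(y)\le\log\int e^{\phi}d\beta_y .
\end{equation}
Let $\mathcal P$ be the invariant Poisson integral. It extends a continuous function on the sphere continuously to the closed ball, and the extension has the invariant mean value property \cite[Chapters 3 and 4]{R}. The measure $\beta_y$ is the image of the radial measure $\beta_0$ under an automorphism taking $0$ to $y$. Hence integration against $\beta_y$ evaluates such extensions at $y$. For a continuous real function $\eta$ on the sphere put
\[
   \phi_\pm=\pm\log\mathcal P(e^{\pm\eta}).
\]
Then $\phi_-\le\phi_+$ by the Cauchy--Schwarz inequality, and (\ref{E:twosided}) gives the other hypotheses of Lemma \ref{L:iterate}. We obtain a balanced weight $\Phi_0+\phi$ whose metric is complete, and $\phi$ has boundary values $\eta$.

If this metric has constant holomorphic sectional curvature, then by completeness it is a multiple of the Bergman metric of the ball. In that case $\phi+c\log\rho$ is pluriharmonic for some constant $c$. Taking means over circles centred at the origin in complex lines, we see that $c=0$ and that all such means of $\eta$ equal $\phi(0)$. This fails for $\eta=|z_1|^2$ when $n\ge2$. The following theorem results.

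\begin{theorem}\label{T:ball}
For every $n\ge2$ and $C>0$ there is a weight on $\B^n$, balanced with respect to $\rho^{-n-1}m$ with constant $C$, whose metric is complete and does not have constant holomorphic sectional curvature.
\end{theorem}

On $\C^n$ bounded harmonic functions are constant, so we need another source of barriers. On a compact manifold, balanced metrics of high level approximate the K\"ahler metric with volume form $\mu$; see \cite{D} and \cite{K}. We prove a noncompact statement of this kind.

\begin{lemma}\label{L:ricci}
Let $(X,\omega)$ be a complete, nonflat, Ricci-flat K\"ahler manifold of dimension $n\ge2$, with bounded curvature and Euclidean volume growth. Let $(L,h)$ have curvature $\omega$, that is, $h=e^{-\Phi}$ and $\omega=i\p\bar\p\Phi$ locally. Put $\mu=\omega^n/((2\pi)^nn!)$. Then for all large integers $k$ there are functions $\phi_k$, bounded uniformly in $k$, such that $h^ke^{-\phi_k}$ is balanced with $C=k^n$. Its curvature is a complete nonflat K\"ahler metric.
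\end{lemma}
\begin{proof}
Let $\ell(x)$ be the supremum of the radii $r$ such that the norm of the curvature is at most $r^{-2}$ on $B(x,r)$. This function is finite, $1$-Lipschitz, and bounded below by a positive constant. By a theorem of Cheeger and Naber \cite{CN}, for $t<4$ the integral of $\ell^{-t}$ over a unit ball in a complete Ricci-flat manifold is bounded in terms of $t$, the dimension, and a lower bound for the volume of the ball. After scaling, this gives
\[
   \int_{B(x,r)}\ell^{-5/2}d\mu\le c\,r^{2n-5/2}
\]
for all $x$ and $r$. The minimal Green function of $X$ is at most $c\,d(x,y)^{2-2n}$ by \cite{LY}. Summing over dyadic annuli, we find a bounded solution of
\begin{equation}\label{E:barrier}
   \Delta w=-\ell^{-5/2},\qquad w\ge0,
\end{equation}
where $\Delta w$ is the trace of $i\p\bar\p w$ with respect to $\omega$.

We estimate $T(\pm w)$ for the bundle $(L^k,h^k)$ by the peak section method of Tian \cite{T}. All constants below are independent of $k$ and of the point $x$. Write $\ell=\ell(x)$. On the unit ball about $x$, the metric $\ell^{-2}\omega$ is noncollapsed and Einstein with curvature at most one. So there is a holomorphic chart $\{|\zeta|<r_0\}$ at $x$, with $r_0$ independent of $x$, in which this metric and all its derivatives are uniformly controlled; see \cite{TY}. Normalizing the chart and a frame of $L$, we may assume that
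\[
   \Phi=\ell^2\bigl(|\zeta|^2+S(\zeta)+O(|\zeta|^5)\bigr),\qquad
   d\mu=\ell^{2n}\bigl(1+O(|\zeta|^3)\bigr)dm(\zeta).
\]
Here $S$ is a polynomial of bidegree $(2,2)$ with bounded coefficients. It is harmonic because the Ricci tensor vanishes. Schauder estimates for (\ref{E:barrier}) bound $w$ in $C^{2,1/2}$ on the chart. Up to the real part of a holomorphic polynomial with bounded coefficients, we thus have
\[
   w=Q(\zeta)+O(|\zeta|^{5/2}),
\]
where $Q$ is a bounded Hermitian form with $\tr Q=\ell^2\Delta w(x)$.

Put $R=\sqrt k\,\ell$ and $z=R\zeta$, and let $\phi=\tau w$ with $\tau=\pm1$. There is a holomorphic frame $e$ of $L^k$ on the chart, of unit length at $x$ for $h^ke^{-\phi}$, such that
\[
   k^n|e|^2_{h^k}e^{-\phi}d\mu=e^{-|z|^2-E(z)}dm(z),
\]
where
\[
   E=R^{-2}\bigl(S(z)+\tau Q(z)\bigr)+O\bigl(R^{-5/2}(1+|z|)^5\bigr).
\]
If $r_0$ is small, then also $|E|\le|z|^2/2+O(1)$. The Gaussian means of $S$ and $Q$ are $0$ and $\tr Q$. Hence
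\begin{equation}\label{E:laplace}
   I_\pm:=\int_{|z|<r_0R}e^{-|z|^2\pm E}dm=1\pm k^{-1}\Delta\phi(x)+O(R^{-5/2}).
\end{equation}
For a holomorphic function $f$ on the chart,
\[
   \int_{|z|<r_0R}fe^{-|z|^2}dm=\bigl(1+O(e^{-cR^2})\bigr)f(0).
\]
By the Cauchy--Schwarz inequality, $e^{T\phi-\phi}(x)\le I_++O(e^{-cR^2})$.

For the opposite bound, multiply $e$ by a cutoff function equal to $1$ for $|\zeta|\le r_0/2$. Correct the product to a global holomorphic section by the $L^2$-estimate for $\bar\p$ on complete K\"ahler manifolds \cite{De}, applied with the metric $h^k$. This is possible because $\omega$ is Ricci-flat, and the norms of $h^k$ and $h^ke^{-\phi}$ are uniformly equivalent. The squared norm of the correction is $k^{-n}O(e^{-cR^2})$. The correction is holomorphic for $|z|<1$, so its $1$-jet at $x$ is exponentially small too. It follows that $e^{T\phi-\phi}(x)\ge1/I_--O(e^{-cR^2})$. Combining the two bounds with (\ref{E:barrier}) and (\ref{E:laplace}), we get
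\[
   e^{T\phi-\phi}=1-\tau k^{-1}\ell^{-5/2}+O(k^{-5/4}\ell^{-5/2}).
\]
For large $k$ this means that $Tw\le w$ and $T(-w)\ge-w$ on all of $X$. Lemma \ref{L:iterate} provides a fixed point $\phi_k$ with $|\phi_k|\le w$.

The same correction applied to $z_je$ gives sections of squared norm $O(k^{-n})$ whose $1$-jets at $x$ are exponentially close to those of $z_je$. By (\ref{E:extremal}), the curvature of $h^ke^{-\phi_k}$ is therefore at least $ck\omega$. So it is a complete K\"ahler metric.

Finally, take a coordinate ball on which $\omega$ is not flat. Suppose that $\omega+k^{-1}i\p\bar\p\phi_k$ is flat on it for infinitely many $k$. Then it equals $i\p\bar\p|F_k|^2$ for holomorphic maps $F_k$ to $\C^n$ vanishing at the centre. These forms converge weakly to $\omega$, so the $dF_k$ are bounded in $L^2_{loc}$. A subsequence of the $F_k$ converges to a map $F$ with $\omega=i\p\bar\p|F|^2$, which is a contradiction.
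\end{proof}

Li \cite{L}, Conlon and Rochon \cite{CR}, and Sz\'ekelyhidi \cite{S} constructed on $\C^3$ a complete nonflat K\"ahler metric with bounded curvature and Euclidean volume growth, whose volume form is a constant multiple of $m$. It has a global potential. Lemma \ref{L:ricci}, applied to the trivial bundle, gives a balanced weight on $\C^3$ with a complete nonflat metric. Adding $|z_4|^2+\dots+|z_n|^2$, we obtain one on $\C^n$ for every $n\ge3$.

For $n=2$ we apply the lemma to the Eguchi--Hanson metric \cite{EH} on $T^*\mathbb{CP}^1$, scaled so that it is the curvature of the pullback of $\mathcal O(1)$. The complement of one fibre is $T^*\C=\C^2$. On it the bundle is trivial and the volume form is a constant multiple of $m$. Square integrable holomorphic sections extend across the fibre, so the balanced metric restricts to a balanced weight on $\C^2$.

A dilation changes $C$ to any prescribed positive value. Our conclusion for the flat space is as follows.

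\begin{theorem}\label{T:flat}
For every $n\ge2$ and $C>0$ there is a strictly plurisubharmonic weight on $\C^n$, balanced with respect to $m$ with constant $C$, whose metric is not flat. For $n\ge3$ the metric can be taken complete.
\end{theorem}

\section{Balanced weights of height greater than one}

Now let $X=\B^n$ and $\mu=m$. Following \cite{GL}, we say that a weight is balanced of height $\lambda$ if $K=Ce^{\lambda\Phi}$. Let $\lambda>1$. By adding a constant to $\Phi$ we arrange that $C=1$. One solution is
\[
   \Phi_0=-\frac{n+1}{\lambda-1}\log\rho+c_0
\]
with a suitable constant $c_0$. If $\Phi$ is a solution and $\gamma$ is an automorphism of the ball, then
\[
   \Phi^\gamma=\Phi\circ\gamma+\frac1{\lambda-1}\log|\det d\gamma|^2
\]
is also a solution, and $\Phi_0^\gamma=\Phi_0$.

We claim that $|\Phi(0)|$ is bounded in terms of $n$ and $\lambda$. Since $\Phi$ is plurisubharmonic, the Ohsawa--Takegoshi theorem \cite{OT} gives $K(0)\ge c_ne^{\Phi(0)}$ with $c_n>0$. This bounds $\Phi(0)$ from below. On the other hand, for $B(y,r)\Subset\B^n$ the mean value inequality gives
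\[
   \lambda\Phi(y)=\log K(y)\le\sup_{B(y,r)}\Phi+\log\bigl(n!\,r^{-2n}\bigr).
\]
Let $M_j$ be the maximum of $\Phi$ on $\{|z|\le\frac12-2^{-j-1}\}$. Then $\lambda M_j\le M_{j+1}+c(j+1)$, where $c$ depends only on $n$. The sequence $M_j$ is bounded, and so
\[
   \Phi(0)=M_0\le c\sum_{j\ge0}(j+1)\lambda^{-j-1}.
\]

Applying the claim to all $\Phi^\gamma$, we see that $\phi=\Phi-\Phi_0$ is bounded. The function $\lambda\phi$ is the logarithm of the ratio of the kernels of $\Phi$ and $\Phi_0$, which lies between $\inf\phi$ and $\sup\phi$. Hence $\lambda\sup|\phi|\le\sup|\phi|$, and $\phi=0$. This removes the symmetry and analyticity hypotheses from the theorem of \cite{GL}.

\begin{theorem}\label{T:height}
Let $n\ge1$ and $\lambda>1$. Every weight on $\B^n$ that is balanced of height $\lambda$ with respect to $m$ differs from $-\frac{n+1}{\lambda-1}\log\rho$ by a constant.
\end{theorem}

\end{document}
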